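\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sN}{\mathsf N}

\title[The Bialostocki--Lotspeich bound for finite groups]{The Bialostocki--Lotspeich bound for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of order $n$. A theorem of Olson says that among any $2n-1$ elements of $G$ there are $n$ whose product, in some order, is the identity. In 1992, Bialostocki and Lotspeich conjectured that, for cyclic $G$, a sequence of length $m$ has at least $\binom{\lceil m/2\rceil}{n}+\binom{\lfloor m/2\rfloor}{n}$ such subsequences, and Wang and Zeng recently proved their conjecture. We establish the same bound for every finite group and every $m$, and we determine all sequences of length at least $2n-1$ that attain it. For non-cyclic groups of large order, we show that the bound is always exceeded by a factor exponential in $n$. The proof rests on a Kneser-type inequality for products of two-element sets taken in all orders.
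\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a multiplicatively written group of order $n\geq2$. A sequence over $G$ is \emph{product-one} if some ordering of its terms multiplies to the identity. For a sequence $S$ over $G$, let $\sN(S)$ be the number of its product-one subsequences of length $n$, where subsequences are distinguished by their sets of positions. Put
$$ f_n(m)=\binom{\lceil m/2\rceil}{n}+\binom{\lfloor m/2\rfloor}{n}. $$

In 1961, Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} showed that $\sN(S)\geq1$ when $G$ is cyclic and $|S|=2n-1$. For longer sequences one asks how small $\sN(S)$ can be. If $G=\langle ab^{-1}\rangle$ and $S$ consists of $\lceil m/2\rceil$ copies of $a$ and $\lfloor m/2\rfloor$ copies of $b$, then only constant subsequences are counted, and $\sN(S)=f_n(m)$. In 1992, Bialostocki and Lotspeich~\cite[Conjecture~5.4]{BL} predicted that this is the minimum.

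\begin{conjecture}\label{conj:BL}
Every sequence $S$ of length $m$ over a cyclic group of order $n$ satisfies $\sN(S)\geq f_n(m)$.
\end{conjecture}

In 1993, F\"uredi and Kleitman~\cite{FK} confirmed the conjecture when $n$ is a product of two distinct primes, and when $m$ is sufficiently large in terms of $n$. In 1994, Kisin~\cite{Kisin} treated the orders $p^\alpha$ and $p^\alpha q$, with $p$ and $q$ prime. In 2006, Grynkiewicz~\cite{Gry06} obtained a lower bound for abelian groups, which gave the conjecture for $m\leq19n/3$. In 2026, Wang and Zeng~\cite{WZ} proved Conjecture~\ref{conj:BL} in full.

The existence statement, on the other hand, has long been known without any assumption on the group: in 1976, Olson~\cite{Olson76} proved that $\sN(S)\geq1$ for every $G$ when $|S|=2n-1$. This leaves the following problem, whose case $m=2n-1$ is Olson's theorem and whose cyclic case is the theorem of Wang and Zeng.

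\begin{problem}\label{prob}
Does every sequence $S$ of length $m$ over an arbitrary group of order $n$ satisfy $\sN(S)\geq f_n(m)$? If so, when does equality hold?
\end{problem}

For general non-abelian groups, the only lower bounds known to us come from averaging an existence theorem. The strongest such theorem is due to Qu~\cite{Qu}, who showed in 2026 that $3n/2$ terms suffice in every non-cyclic group. It implies that a proportion of roughly $2.6^{-n}$ of the $n$-term subsequences are product-one. For large $m$, Problem~\ref{prob} asks for a proportion close to $2^{1-n}$. Our main result solves the problem.

\begin{theorem}\label{thm:main}
Let $G$ be a group of order $n\geq2$, and let $S$ be a sequence over $G$ of length $m\geq2n-1$. Then
$$ \sN(S)\geq\binom{\lceil m/2\rceil}{n}+\binom{\lfloor m/2\rfloor}{n}. $$
Equality holds if and only if $S$ consists of $\lceil m/2\rceil$ copies of an element $a$ and $\lfloor m/2\rfloor$ copies of an element $b$, where $G=\langle ab^{-1}\rangle$.
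\end{theorem}

The inequality for cyclic groups belongs to Wang and Zeng. Our proof covers that case as well, because we need a version of it for cosets of cyclic subgroups in non-abelian groups, and for the equality statement. By Theorem~\ref{thm:main}, no non-cyclic group attains the bound. Our second result shows that such groups are far from attaining it.

\begin{theorem}\label{thm:gap}
There are absolute constants $c>1$ and $n_0$ with the following property. If $G$ is non-cyclic of order $n\geq n_0$, then every sequence $S$ over $G$ of length $m\geq2n-1$ satisfies $\sN(S)\geq c^nf_n(m)$.
\end{theorem}

\subsection*{Proof strategy}

We start from Qu's treatment of sequences of bounded height~\cite[Section~9]{Qu}, a line of argument that goes back to Olson~\cite{Olson76}. Two of its ideas are used here. First, if adjoining two terms on either side fails to enlarge a product set, then both terms lie in one coset of its stabilizer and normalize that stabilizer \cite[Lemmas~9.3 and~9.4]{Qu}. Second, in a smallest coset of this kind that contains too many terms, the products fill a whole coset \cite[Lemma~9.6]{Qu}. These arguments produce one subsequence. We obtain an exact count in three steps.
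\begin{itemize}
\item \emph{A Kneser-type inequality.} Theorem~\ref{thm:kneser} bounds the size of a product of pairs, taken in all orders, in terms of the number of pairs that cross each subgroup.
\item \emph{One pairing for all subgroups.} Lemma~\ref{lem:pairing} arranges terms into $p$ pairs so that every proper subgroup $H$ is crossed at least $\lfloor p/|H|\rfloor$ times.
\item \emph{Random subfamilies.} A random choice of these pairs represents each possible product at least once on average, although individual choices may fail.
\end{itemize}

Section~\ref{sec:prelim} fixes the notation and states the two external results that we use. The three steps occupy Sections~\ref{sec:kneser}, \ref{sec:pairing} and~\ref{sec:average}, and Section~\ref{sec:main} deduces the theorems.

\section{Notation and preliminary results}\label{sec:prelim}

All groups are finite, and $H<K$ means that $H$ is a proper subgroup of $K$. Terms of a sequence are identified with their positions, so distinct terms may have the same value. We write $\pi(U)$ for the set of products of all orderings of a sequence $U$; the empty product is $1$.

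A \emph{block} is a set of one or two terms, and a \emph{pair} is a block of two terms. A \emph{family} is a set of disjoint blocks. A \emph{transversal} of a family $\cQ$ is a sequence consisting of one term from each block. We let $\pi(\cQ)$ be the union of the sets $\pi(U)$ over all transversals $U$.

A \emph{normalized coset} is a set $Ka$ with $K\leq G$ and $a\in N_G(K)$. Every product of $j$ elements of $Ka$ lies in $Ka^j$.

\subsection{Crossing pairs}

For $H\leq G$ and $u,v\in G$, write
$$ u\sim_Hv\qquad\text{when}\qquad Hu^i=Hv^i\ \text{ for all }i\in\mathbb Z. $$
This is an equivalence relation on $G$. A pair $\{u,v\}$ \emph{crosses} $H$ if $u\not\sim_Hv$. For a family $\cP$ of pairs, $\beta_H(\cP)$ denotes the number of its members that cross $H$.

\begin{lemma}\label{lem:classes}
Let $H,L\leq G$.
\begin{itemize}
\item[(i)] One has $u\sim_{H\cap L}v$ if and only if $u\sim_Hv$ and $u\sim_Lv$. Hence a pair crossing $H$ crosses every subgroup of $H$, and $\beta_{H\cap L}(\cP)\leq\beta_H(\cP)+\beta_L(\cP)$.
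\item[(ii)] The $\sim_H$-class of $a$ is the normalized coset $H_aa$, where $H_a=\bigcap_{i\in\mathbb Z}a^{-i}Ha^i$. In particular, it is $Ha$ when $a$ normalizes $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $u\sim_Hv$ means that $u^iv^{-i}\in H$ for all $i$. For (ii), note that $a$ normalizes $H_a$. If $v\in H_aa$, then $v^i\in H_aa^i$ for all $i$, so $v\sim_Ha$. Conversely, if $v\sim_Ha$ and $y=va^{-1}$, then $Ha^iy=Hv^{i+1}a^{-1}=Ha^i$ for all $i$. Thus $y\in H_a$.
\end{proof}

We shall repeatedly combine (i) with the following fact: if neither of $H$ and $L$ contains the other, then $H\cap L$ has index at least two in both.

\subsection{Non-cyclic groups}

The next lemma is the theorem of Olson and White~\cite{OW}. Observe that the order of the terms is preserved.

\begin{lemma}\label{lem:OW}
Let $K$ be a non-cyclic group, and let $y_1,\ldots,y_t\in K$ with $t>|K|/2$. Then $y_{i_1}\cdots y_{i_j}=1$ for some $j\geq1$ and some indices $i_1<\cdots<i_j$.
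\end{lemma}

We deduce that one representation forces many. The argument follows Olson's count of zero-sum subsequences in abelian groups~\cite{Olson69}.

\begin{lemma}\label{lem:many}
Let $Ka$ be a normalized coset with $K$ non-cyclic, and let $r=\lfloor|K|/2\rfloor$. Let $B_1,\ldots,B_s$ be blocks in $Ka$, exactly $t$ of which are pairs. If the equation $x_1\cdots x_s=g$ has a solution with $x_i\in B_i$ for all $i$, then it has at least $2^{t-r}$ solutions.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t\leq r$ being clear. Let $t>r$, and fix a solution. For each pair $B_i=\{x_i,x_i'\}$, put $w_i=x_1\cdots x_{i-1}$ and $y_i=w_ix_i'x_i^{-1}w_i^{-1}\in K$. Replacing $x_i$ by $x_i'$ at the indices $i_1<\cdots<i_j$ changes the product to $y_{i_1}\cdots y_{i_j}g$. By Lemma~\ref{lem:OW}, there is therefore a second solution. Choose an index $i$ at which the two solutions differ. By induction, each of the two choices in $B_i$ extends to at least $2^{t-1-r}$ solutions.
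\end{proof}

The following result of Qu~\cite[Corollary~1.5]{Qu} is needed only for Theorem~\ref{thm:gap}.

\begin{lemma}\label{lem:Qu}
If $G$ is non-cyclic of order $n$, then every sequence over $G$ of length $\lfloor3n/2\rfloor$ has a product-one subsequence of length $n$.
\end{lemma}

\subsection{Sequences of even length}

\begin{lemma}\label{lem:even}
Let $|S|=m=2k\geq2n$. Then $\sN(S)/f_n(m)$ is the average of $\sN(S')/f_n(m-1)$ over the $m$ sequences $S'$ obtained by deleting one term of $S$.
\end{lemma}

\begin{proof}
Double counting gives $\sum_{S'}\sN(S')=(m-n)\sN(S)$. Also $f_n(m-1)=\frac{2k-n}{k}\binom kn$, so that $mf_n(m-1)=(m-n)f_n(m)$.
\end{proof}

\section{Products of pairs in all orders}\label{sec:kneser}

For abelian groups, the next theorem is a consequence of Kneser's addition theorem~\cite{Kneser}.

\begin{theorem}\label{thm:kneser}
For every family $\cP$ of pairs over a finite group $G$, there is a subgroup $H\leq G$ such that
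$$ |\pi(\cP)|\geq|H|\bigl(1+\beta_H(\cP)\bigr). $$
\end{theorem}

\begin{proof}
We use induction on $|\cP|$. For the empty family, take $H=1$. Let $B=\pi(\cP)$ and $\beta_H=\beta_H(\cP)$, and suppose that
\begin{equation}\label{eq:contra}
|H|(1+\beta_H)>|B|\qquad\text{for every }H\leq G.
\end{equation}
Call $H$ \emph{thin} if $|H|\beta_H<|B|$. The group $G$ is thin. If $H$ and $L$ are thin and incomparable, then
$$ |H\cap L|\,\beta_{H\cap L}\leq\tfrac12|H|\beta_H+\tfrac12|L|\beta_L<|B|. $$
Thus the thin subgroups are closed under intersection, and there is a least one, say $H_1$. Let $Q=\{g\in G:gB=B\}$.

\medskip\noindent\textbf{Claim.} Every pair of $\cP$ that crosses $Q$ also crosses $H_1$.

\smallskip
Let $P=\{u,v\}\in\cP$ cross $Q$, and put $\cP'=\cP\setminus\{P\}$ and $B'=\pi(\cP')$. The sets $uB'$, $vB'$ and $B'u$ all lie in $B$. Suppose that $|B'|=|B|$, so that all three equal $B$. Then $uB=uB'u=Bu$, whence $u$ normalizes $Q$. Moreover, $vu^{-1}B=vB'=B$, whence $v\in Qu$. This gives $u\sim_Qv$, a contradiction.

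Hence $|B'|<|B|$, and induction provides a subgroup $H$ with $|H|(1+\beta_H(\cP'))<|B|$. This subgroup is thin, so $H_1\leq H$. By \eqref{eq:contra}, we have $\beta_H(\cP')\neq\beta_H$. Therefore $P$ crosses $H$, and so it crosses $H_1$. The claim is proved.

\medskip
Let $H_2=H_1\cap Q$. By the claim and Lemma~\ref{lem:classes}(i), $\beta_{H_2}=\beta_{H_1}$, so $|H_2|\beta_{H_2}<|B|$. Since $H_2B=B$, the order of $H_2$ divides $|B|$. It follows that $|H_2|(1+\beta_{H_2})\leq|B|$, contrary to \eqref{eq:contra}.
\end{proof}

\begin{corollary}\label{cor:full}
Let $\cP$ be a family of $t$ pairs in a normalized coset $Ka$. If $\beta_H(\cP)\geq|K:H|-1$ for every $H\leq K$, then $\pi(\cP)=Ka^t$.
\end{corollary}

\begin{proof}
No pair crosses $K$, so $\beta_H(\cP)=\beta_{H\cap K}(\cP)$ for every $H\leq G$. Theorem~\ref{thm:kneser} therefore gives $|\pi(\cP)|\geq|K|$.
\end{proof}

\section{Selecting the pairs}\label{sec:pairing}

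\begin{definition}
Let $Ka$ be a normalized coset with $K\neq1$. A family $\cP$ of $p$ pairs in $Ka$ is \emph{$K$-spread} if $\beta_H(\cP)\geq\lfloor p/|H|\rfloor$ for every $H<K$. Equivalently,
\begin{equation}\label{eq:spread}
|H|\bigl(1+\beta_H(\cP)\bigr)\geq p+1\qquad\text{for every }H<K.
\end{equation}
\end{definition}

Taking $H=1$ shows that the two terms of each such pair have different values. The next lemma is in the spirit of Grynkiewicz's partition theorem for abelian groups~\cite{Gry05}. For our purposes it is essential that $p$ may be much larger than $|K|$.

\begin{lemma}\label{lem:pairing}
Let $Ka$ be a normalized coset with $K\neq1$, and let $T$ be a sequence in $Ka$ with $|T|\geq2p+1$. Suppose that every normalized coset $Hb$ with $H<K$ omits at least $\lfloor p/|H|\rfloor$ terms of $T$. Then $T$ contains a $K$-spread family of $p$ pairs.
\end{lemma}

\begin{proof}
Let $1\leq i\leq p$, and let $\cP$ be a $K$-spread family of $i-1$ pairs. We construct one of $i$ pairs. Write $\beta_H=\beta_H(\cP)$, and call $H<K$ \emph{critical} if $\beta_H<\lfloor i/|H|\rfloor$. In that case $|H|$ divides $i$ and $\beta_H=i/|H|-1$. The trivial subgroup is critical.

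\medskip\noindent\textbf{Claim.} Let $H$ be critical, and let $L<K$ be incomparable with $H$ and satisfy $\beta_L\leq i/|L|$. Then $L$ is not critical, and $H\cap L$ is a critical subgroup of index two in both $H$ and $L$.

\smallskip
Indeed, $|H\cap L|$ divides $i$, so
$$ \frac{i}{|H\cap L|}-1\leq\beta_{H\cap L}\leq\beta_H+\beta_L\leq\frac i{|H|}-1+\frac i{|L|}\leq\frac{i}{|H\cap L|}-1. $$
Equality holds throughout, which proves the claim.

\medskip
In particular, the critical subgroups form a chain. Let $H$ be the largest one. At least three terms of $T$ are unpaired.

\medskip\noindent\textbf{Case 1.} Two unpaired terms are inequivalent under $\sim_H$.

They form a pair that crosses every critical subgroup. Adjoining it to $\cP$ gives the required family.

\medskip\noindent\textbf{Case 2.} All unpaired terms lie in one $\sim_H$-class $C$.

By Lemma~\ref{lem:classes}(ii) and the hypothesis, at least $\lfloor p/|H|\rfloor>\beta_H$ terms lie outside $C$, and all of them are paired. A pair with exactly one term outside $C$ crosses $H$. Hence some pair $\{u,v\}\in\cP$ has both terms outside $C$. For distinct unpaired terms $c,c'$, let $\cP(c,c')$ be the family obtained by replacing $\{u,v\}$ with $\{u,c\}$ and $\{v,c'\}$.

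Suppose that $\cP(c,c')$ fails to be $K$-spread at a subgroup $L$. Both new pairs cross $H$, so the replacement increases the crossing number of every subgroup of $H$. Thus $L\not\leq H$, and $L$ is not critical. The replacement must therefore have lowered the crossing number of $L$, and it can lower it only by one. Consequently,
\begin{equation}\label{eq:fail}
\beta_L=\lfloor i/|L|\rfloor,\qquad u\not\sim_Lv,\qquad u\sim_Lc,\qquad v\sim_Lc'.
\end{equation}
It follows that $c\not\sim_Lc'$, so $H\not\leq L$. By the claim, $H\cap L$ is the unique critical subgroup $H_0$ of order $|H|/2$, and $|L:H_0|=2$.

Take three unpaired terms $c_1,c_2,c_3$, and suppose that $\cP(c_1,c_2)$, $\cP(c_1,c_3)$ and $\cP(c_2,c_3)$ fail at $L$, $L'$ and $L''$, respectively. By \eqref{eq:fail}, $u\sim_{L\cap L'}c_1$, whereas $u\not\sim_{H_0}c_1$. Hence $L\cap L'$ properly contains $H_0$, which forces $L=L'$. Now $c_2\sim_Lv\sim_Lc_3$ and $c_2\sim_Hc_3$, so $c_2\sim_{H_0}c_3$. Since $H_0\leq L''$, this contradicts $c_2\not\sim_{L''}c_3$. Thus one of the three families is $K$-spread.
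\end{proof}

We now pass to a smallest coset that contains too many terms.

\begin{proposition}\label{prop:three}
Let $G\neq1$ and $p\geq1$, and let $S$ be a sequence over $G$ of length $m\geq2p+1$. Then one of the following alternatives holds.
\begin{itemize}
\item[(A)] The sequence $S$ contains a $G$-spread family of $p$ pairs.
\item[(B)] Some element occurs in $S$ at least $m-p+1$ times.
\item[(C)] Some normalized coset $Ka$ with $1<K<G$ contains more than $m-p/|K|$ terms of $S$. These terms contain a family of $m-p$ blocks, among which there is a $K$-spread family of $p'=\lceil p/2\rceil+1$ pairs.
\end{itemize}
\end{proposition}

\begin{proof}
Call a normalized coset $Ka$ with $K<G$ \emph{heavy} if it omits fewer than $\lfloor p/|K|\rfloor$ terms of $S$. If there is none, then Lemma~\ref{lem:pairing} gives (A). Otherwise choose a heavy coset with $|K|$ least. If $K=1$, then (B) holds.

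Suppose that $K\neq1$, so that $p\geq|K|\geq2$. Let $T$ consist of the terms in $Ka$. Then
$$ |T|\geq m-\lfloor p/2\rfloor+1=(m-p)+p'\qquad\text{and}\qquad m-p\geq p+1\geq p'+1. $$
Let $Hb$ be a normalized coset with $H<K$, and put $h=|H|$. This coset is not heavy, and $|K|\geq2h$. The number of terms of $T$ outside it is therefore at least
$$ \left\lfloor\frac ph\right\rfloor+1-\left\lfloor\frac p{|K|}\right\rfloor
\geq\left\lfloor\frac{p+1}h\right\rfloor-\left\lfloor\frac{\lfloor p/2\rfloor}h\right\rfloor
\geq\left\lfloor\frac{p'}h\right\rfloor. $$
By Lemma~\ref{lem:pairing}, $T$ contains a $K$-spread family of $p'$ pairs. At least $m-p-p'$ terms of $T$ remain, and we use that many as one-term blocks. This gives (C).
\end{proof}

\section{The average number of representations}\label{sec:average}

Throughout this section, $Ka$ is a normalized coset, $\kappa=|K|\geq2$, and $\cP$ is a $K$-spread family of $p\geq\kappa-1$ pairs in $Ka$. For a family $\cI$ of blocks in $Ka$, define
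$$ \rho(\cI)=\min_{g\in Ka^{|\cI|}}\bigl|\{U:U\text{ is a transversal of }\cI\text{ and }g\in\pi(U)\}\bigr|. $$
If $\cJ$ arises from $\cI$ by adding $j$ pairs and any number of one-term blocks in $Ka$, then
\begin{equation}\label{eq:double}
\rho(\cJ)\geq2^j\rho(\cI).
\end{equation}
To see this, choose terms from the new blocks freely and place them at the end of the product. Let $\overline\rho(\cP)$ be the average of $\rho(\cI)$ over all $\cI\subseteq\cP$ with $|\cI|=\kappa-1$. We shall prove that $\overline\rho(\cP)\geq1$.

\subsection{Cyclic subgroups}

In this subsection a pair is also regarded as the set of its two values.

\begin{proposition}\label{prop:cyclic}
If $K$ is cyclic, then $\overline\rho(\cP)\geq1$. The inequality is strict if $|PP'|=4$ for two distinct pairs $P,P'\in\cP$.
\end{proposition}

\begin{proof}
Every subgroup of $K$ is normal in $\langle K,a\rangle$. Let $A$ be a nonempty subset of some $Ka^i$, with stabilizer $H=\{g\in K:gA=A\}$. If $u,v\in Ka$ and $Au=Av$, then $A=A\langle vu^{-1}\rangle=\langle vu^{-1}\rangle A$, so $u\sim_Hv$. As $Au$ and $Av$ are unions of $H$-cosets, we obtain
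\begin{equation}\label{eq:grow}
|AP|\geq|A|+|H|\qquad\text{whenever }P\in\cP\text{ crosses }H.
\end{equation}

Order $\cP$ as $P_1,\ldots,P_p$, and let $A_i=P_1\cdots P_i$, with $A_0=\{1\}$. Suppose that $|A_i|<\kappa$, and let $H<K$ be the stabilizer of $A_i$. For $j\leq i$ we have $HA_jP_{j+1}\cdots P_i=A_i$, so the stabilizer of $HA_j$ is exactly $H$. Applying \eqref{eq:grow} to $HA_0,\ldots,HA_{i-1}$ gives
$|A_i|\geq|H|\bigl(1+\beta_H(\{P_1,\ldots,P_i\})\bigr)$.
Applying it to $A_i$ as well, and using \eqref{eq:spread}, we find that
\begin{equation}\label{eq:mass}
|A_i|+\sum_{j>i}\bigl(|A_iP_j|-|A_i|\bigr)\geq|H|\bigl(1+\beta_H(\cP)\bigr)\geq p+1.
\end{equation}

Now choose the ordering uniformly at random. Put $X_i=|A_i|$ if $|A_i|<\kappa$. Otherwise put $X_i=\kappa+i-s$, where $s$ is the least index with $|A_s|=\kappa$. For $0\leq i\leq\kappa-2$,
\begin{equation}\label{eq:drift}
\mathbb E(X_{i+1}\mid P_1,\ldots,P_i)\geq X_i+\frac{p+1-X_i}{p-i}.
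\end{equation}
If $|A_i|<\kappa$, this is \eqref{eq:mass}. If $|A_i|=\kappa$, then $X_{i+1}=X_i+1$ and $X_i\geq i+2$, so the inequality holds and is strict. The right side of \eqref{eq:drift} is a nondecreasing affine function of $X_i$, and it equals $i+2$ at $X_i=i+1$. Since $X_0=1$, induction gives $\mathbb EX_i\geq i+1$ for all $i\leq\kappa-1$.

Finally,
$$ \rho(\{P_1,\ldots,P_{\kappa-1}\})\geq X_{\kappa-1}-\kappa+1. $$
Indeed, the right side is nonpositive if $|A_{\kappa-1}|<\kappa$. Otherwise it equals $\kappa-s$, while the left side is at least $2^{\kappa-1-s}$ by \eqref{eq:double}. Taking expectations gives $\overline\rho(\cP)\geq1$.

If $|PP'|=4$, then begin an ordering with $P,P'$. As long as $|A_i|<\kappa$, inequality \eqref{eq:mass} supplies an unused pair that enlarges $A_i$. Hence some ordering has $|A_{\kappa-2}|=\kappa$. Then \eqref{eq:drift} is strict with positive probability at $i=\kappa-2$, and $\overline\rho(\cP)>1$.
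\end{proof}

\subsection{Non-cyclic subgroups}

The proof of \eqref{eq:mass} used the normality of the stabilizers, which is no longer available. We estimate instead how often Corollary~\ref{cor:full} applies, and compensate for the failures by Lemma~\ref{lem:many}.

\begin{proposition}\label{prop:noncyclic}
If $K$ is non-cyclic, then $\overline\rho(\cP)\geq(20/19)^{\lfloor\kappa/2\rfloor-1}>1$.
\end{proposition}

\begin{proof}
Let $r=\lfloor\kappa/2\rfloor\geq2$ and $d=p+1-\kappa\geq0$. For $1\leq u\leq r$, call a subfamily $\cI\subseteq\cP$ of size $\kappa-u$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\beta_H(\cI)\geq|K:H|-u\qquad\text{for every }H\leq K.
\end{equation}
Let $w_u$ be the proportion of the subfamilies of this size that are admissible. Equality always holds in \eqref{eq:adm} for $H=1$, and every other subgroup has index at most $r$. Thus $w_r=1$. By Corollary~\ref{cor:full} and Lemma~\ref{lem:many}, an admissible $\cI$ of size $\kappa-1$ has $\rho(\cI)\geq2^{\kappa-1-r}\geq2^{r-1}$. It therefore suffices to prove that
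\begin{equation}\label{eq:goal}
w_1\geq(10/19)^{r-1}.
\end{equation}

Call $H$ \emph{tight} for an admissible $\cI$ if equality holds in \eqref{eq:adm}. If $H$ and $L$ were tight and incomparable, then
$$ \beta_{H\cap L}(\cI)\leq|K:H|+|K:L|-2u<|K:H\cap L|-u, $$
which is impossible. So the tight subgroups form a chain. Let $h(\cI)$ be the order of the largest one.

Fix $1\leq u\leq r-1$. Let $W$ be the sum of $h(\cI)$ over all inclusions $\cI\subset\cJ$ of admissible subfamilies with $|\cI|=\kappa-u-1$ and $|\cJ|=\kappa-u$. We estimate $W$ in two ways.

First fix $\cI$, and let $H$ be its largest tight subgroup, of order $h$. Then $|K:H|\geq u+1$, so $H<K$. Adding any unused pair that crosses $H$ gives an admissible subfamily. By \eqref{eq:spread}, the number of such pairs is at least
$$ \left(\frac{p+1}h-1\right)-\left(\frac\kappa h-u-1\right)=\frac dh+u\geq\frac{d+u}h. $$
Since $d+u=p-|\cI|$, it follows that
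\begin{equation}\label{eq:Wlow}
W\geq(d+u)\binom p{\kappa-u-1}w_{u+1}=(\kappa-u)\binom p{\kappa-u}w_{u+1}.
\end{equation}

Next fix $\cJ$, and let its tight subgroups have orders $1=h_0<h_1<\cdots<h_s$. For each $P\in\cJ$, the subfamily $\cJ\setminus\{P\}$ is admissible, and its tight subgroups are the tight subgroups of $\cJ$ that $P$ crosses. These form an initial segment of the chain. Exactly $\kappa/h_j-u$ pairs of $\cJ$ cross the subgroup of order $h_j$. Hence
\begin{align*}
\sum_{P\in\cJ}h(\cJ\setminus\{P\})
&=\kappa-u+\sum_{j=1}^s(h_j-h_{j-1})\left(\frac\kappa{h_j}-u\right)\\
&=\kappa+\kappa\sum_{j=1}^s\left(1-\frac{h_{j-1}}{h_j}\right)-uh_s
\leq\kappa(1+\log_4h_s)-uh_s.
\end{align*}
The last step uses $1-1/x\leq\log_4x$ for $x\geq2$. Put $z=\kappa/u\geq2$. The function $1+\log_4y-y$ attains its maximum $0.0430\ldots$ at $y=1/\ln4$. Taking $y=h_s/z$ shows that the sum is at most
$$ \kappa\left(\frac1{20}+\log_4z\right)
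=(\kappa-u)\,\frac z{z-1}\left(\frac1{20}+\log_4z\right)
\leq(\kappa-u)\left(\frac35+\log_4z\right). $$
Here we used $z/(z-1)\leq2$ and $\log_4z\leq(z-1)/2$. Summing over $\cJ$ and comparing with \eqref{eq:Wlow}, we obtain
\begin{equation}\label{eq:ratio}
w_{u+1}\leq\left(\frac35+\log_4\frac\kappa u\right)w_u.
\end{equation}

Let $v=r-1$, so that $\kappa\leq2v+3$. We have $v!\geq((2v+3)/6)^v$. This is immediate for $v\leq3$, and for $v\geq4$ it follows from $v!\geq((v+1)/e)^v$. The arithmetic mean of the factors in \eqref{eq:ratio}, over $1\leq u\leq v$, is therefore at most $3/5+\log_46<19/10$. By the inequality of arithmetic and geometric means, $1=w_r\leq(19/10)^{r-1}w_1$. This is \eqref{eq:goal}.
\end{proof}

\subsection{Completion to length $n$}

\begin{corollary}\label{cor:count}
Let $\cQ\supseteq\cP$ be a family of $\ell\geq n$ blocks of a sequence $S$, all lying in $Ka$. For $\cJ\subseteq\cQ$, let $t(\cJ)$ be the number of pairs in $\cJ$. The number of product-one transversals of $n$-element subfamilies of $\cQ$ is at least
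\begin{equation}\label{eq:count}
\overline\rho(\cP)\sum_{\substack{\cJ\subseteq\cQ,\ |\cJ|=n\\|\cJ\cap\cP|\geq\kappa-1}}2^{t(\cJ)-\kappa+1}.
\end{equation}
In particular,
\begin{equation}\label{eq:linear}
\sN(S)\geq\binom\ell n\left(2-\kappa+\frac{np}\ell\right).
\end{equation}
\end{corollary}

\begin{proof}
Since $1\in Ka^n$, each $\cJ$ of size $n$ has at least $\rho(\cJ)$ product-one transversals. Different subfamilies have different transversals. Group the subfamilies in \eqref{eq:count} according to $\cJ\setminus\cP$; this fixes $t(\cJ)$. Within one group, choose $\cJ$ uniformly, and then choose $\kappa-1$ members of $\cJ\cap\cP$ uniformly. The result is a uniformly distributed $(\kappa-1)$-element subfamily of $\cP$. By \eqref{eq:double}, the average of $\rho(\cJ)$ over the group is thus at least $2^{t(\cJ)-\kappa+1}\overline\rho(\cP)$. This proves \eqref{eq:count}.

By Propositions~\ref{prop:cyclic} and~\ref{prop:noncyclic}, $\overline\rho(\cP)\geq1$. Every $n$-element subfamily $\cJ$ of $\cQ$ contributes at least $|\cJ\cap\cP|-\kappa+2$ to the sum; for the omitted ones this number is nonpositive. The average of $|\cJ\cap\cP|$ is $np/\ell$, which gives \eqref{eq:linear}.
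\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequences in the statement attain the bound, as noted in the introduction. We prove the remaining assertions by induction on $m$. The inequality holds trivially for $m=2n-2$, where $f_n(m)=0$.

Let $m=2k\geq2n$. The inequality follows from Lemma~\ref{lem:even}. If equality holds, then it holds after the deletion of any term. Thus $S$ consists of $k$ copies of $a$, $k-1$ copies of $b$ and one further term, where $G=\langle ab^{-1}\rangle$. Deleting a copy of $a$ shows that the further term is $a$ or $b$, and deleting a copy of $b$ shows that it is not $a$. So $S$ has the stated form.

Now let $m=2k+1$ with $k\geq n-1$, and note that
$$ f_n(m)=2\binom kn+\binom k{n-1}. $$
Apply Proposition~\ref{prop:three} with $p=k$.

\medskip\noindent\textbf{Case 1.} Alternative (B) holds.

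Some element occurs at least $k+2$ times. A fixed copy of it lies in at least $\binom{k+1}{n-1}$ constant subsequences of length $n$, and these are product-one. Applying the induction hypothesis to the other $2k$ terms gives
$$ \sN(S)\geq2\binom kn+\binom{k+1}{n-1}>f_n(m). $$

\medskip\noindent\textbf{Case 2.} Alternative (C) holds.

Here $\kappa=|K|\leq n/2$ and $p'>(k+1)/2\geq\kappa$. By \eqref{eq:linear}, with $\ell=k+1$ and with $p'$ in place of $p$,
$$ \sN(S)>\binom{k+1}n\left(2-\kappa+\frac n2\right)\geq2\binom{k+1}n\geq f_n(m). $$

\medskip\noindent\textbf{Case 3.} Alternative (A) holds.

Let $\cP$ be the $G$-spread family of $k$ pairs, and let $\cQ$ consist of $\cP$ and the remaining term $z$. By \eqref{eq:count},
$$ \sN(S)\geq\overline\rho(\cP)\left(2\binom kn+\binom k{n-1}\right)\geq f_n(m). $$
This completes the proof of the inequality.

Suppose that equality holds. Then we are in Case~3 and $\overline\rho(\cP)=1$. Moreover, \eqref{eq:count} counts only transversals, so no product-one subsequence of length $n$ contains both terms of a pair of $\cP$. By Proposition~\ref{prop:noncyclic}, $G$ is cyclic, and we write it additively. By Proposition~\ref{prop:cyclic}, the sum of any two pairs has at most three elements. Hence all pairs have the same difference $\delta$, up to sign. No pair crosses $\langle\delta\rangle$, so \eqref{eq:spread} forces $\langle\delta\rangle=G$. We may therefore assume that $G=\mathbb Z/n\mathbb Z$ and that the pairs are $\{x_i,x_i+1\}$ for $1\leq i\leq k$. If $n=2$, then $S$ already has the stated form.

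Let $n\geq3$. Given $i\neq j$, choose a set $I$ of $n-1$ indices containing both, and put $\sigma=\sum_{l\in I}x_l$. Take both terms of the $i$th pair and one term of every other pair indexed by $I$. The resulting sums are $\sigma+x_i+1,\ldots,\sigma+x_i+n-1$. None of them is zero, so $\sigma+x_i=0$. In the same way $\sigma+x_j=0$. Thus all $x_i$ are equal, and after a translation they are $0$.

If $z\notin\{0,1\}$, then $z=-j$ with $1\leq j\leq n-2$. The term $z$, together with $j$ ones and $n-1-j$ zeros, has sum zero. These terms can be chosen to include a whole pair, a contradiction. Hence $z\in\{0,1\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:even}, we may assume that $m=2k+1$. Then $f_n(m)\leq2F$, where $F=\binom{k+1}n$. It suffices to show that $\sN(S)/F$ grows exponentially with $n$, uniformly in $G$ and $S$. We assume throughout that $n$ is large.

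\medskip\noindent\textbf{Case 1.} We have $m\leq5n/2$.

Lemma~\ref{lem:Qu} and double counting give $\sN(S)\geq\binom mn\big/\binom{\lfloor3n/2\rfloor}n$. Write $m=\mu n+O(1)$ with $2\leq\mu\leq5/2$, and let $b(x)=x\log_2x-(x-1)\log_2(x-1)$, with $b(1)=0$. By Stirling's formula, uniformly in $\mu$,
$$ \frac1n\log_2\frac{\sN(S)}F\geq b(\mu)-b(\mu/2)-b(3/2)-o(1). $$
The derivative of $b(\mu)-b(\mu/2)$ is $\frac12\log_2\bigl(\mu(\mu-2)/(\mu-1)^2\bigr)<0$. The main term is therefore at least $b(5/2)-b(5/4)-b(3/2)>0.14$.

\medskip\noindent\textbf{Case 2.} We have $m>5n/2$.

Let $\varepsilon=1/400$ and $p=\lfloor(1-\varepsilon)k\rfloor\geq n$. Since $k+1-n\geq(k+1)/5$, comparing the binomial coefficients factor by factor gives
\begin{equation}\label{eq:compare}
\binom pn\geq(1-6\varepsilon)^nF\qquad\text{and}\qquad\binom{m-p}n\geq(1+\varepsilon/2)^nF.
\end{equation}
Apply Proposition~\ref{prop:three}. In alternative (A), Proposition~\ref{prop:noncyclic} and \eqref{eq:count}, with $\cQ=\cP$, give $\sN(S)\geq(20/19)^{(n-3)/2}\binom pn$. This suffices, because $(1-6\varepsilon)\sqrt{20/19}>1.01$.

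In alternative (B), the constant subsequences give $\sN(S)\geq\binom{m-p}n$. In alternative (C) with $|K|\leq n/3$, the same bound follows from \eqref{eq:linear}, since $p'/(m-p)>1/3$. In both situations \eqref{eq:compare} applies.

There remains alternative (C) with $|K|=n/2$. The coset contains more than $m-2p/n\geq4p'$ terms. We may therefore enlarge the $K$-spread family by $p'$ arbitrary pairs in the same coset. By symmetry, at least half of the $n$-element subfamilies of these $2p'$ pairs contain at least $n/2$ of the original pairs. By \eqref{eq:count},
$$ \sN(S)\geq\frac12\binom{2p'}n2^{n/2+1}\geq2^{n/2}\binom pn, $$
and \eqref{eq:compare} completes the proof.
\end{proof}

\end{document}
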